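# A complete criterion for torsion in the cohomology of torus orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwata, Masuda and Zeng found a necessary condition for a torus orbifold to have no $p$-torsion in cohomology, and proved it sufficient for three families of face posets. We give a necessary and sufficient condition valid for every face poset and every prime. We then determine the simple polytopes on which their condition is always sufficient: in dimension at least three, these are exactly the simplices and the prisms over simplices. This answers their question about products of simplices. Finally, we compute all integral cohomology groups of toric orbifolds with isolated singularities.

## 1. Introduction

### Setting

Let $T$ be a compact $n$-torus, $N=\operatorname{Hom}(S^1,T)$ and $M=\operatorname{Hom}(N,\mathbb Z)$. Let $Q$ be a compact connected orientable nice manifold with corners of dimension $n$, with facets $Q_1,\dots,Q_m$. (Orientability is also used in [KMZ], through Lefschetz duality.) We count $Q$ as a face. Write $Q_I=\bigcap_{i\in I}Q_i$ and $I(F)=\{i:F\subset Q_i\}$.

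A *characteristic function* $v$ consists of primitive vectors $v_1,\dots,v_m\in N$ such that $(v_i)_{i\in I(F)}$ is linearly independent for every face $F$. Let $N_F$ be the saturation of the span of these vectors, $T_F$ the corresponding subtorus, and $M_F=N_F^\perp\subset M$. Put
$$X=X(Q,v)=(Q\times T)/\!\sim,$$
where $T$ is replaced by $T/T_F$ over the interior of $F$. Let $\pi:X\to Q$ be the projection and $X_F=\pi^{-1}(F)$.

The invariant of [KMZ] is the index
$$\mu(F)=\Big[N:\sum_{G\text{ a facet of }F}N_G\Big],$$
with $\mu(F)=1$ for vertices. It also equals $1$ for edges. We call $Q$ *face $p$-acyclic* if every face is $\mathbb F_p$-acyclic.

### Previous results

* Kuwata, Masuda and Zeng [KMZ] proved that if $Q$ is face $p$-acyclic and $H^*(X;\mathbb Z)$ has no $p$-torsion, then $p\nmid\mu(F)$ for all $F$. They proved the converse for polygons and for the face posets of $\Delta^n$, $\Delta^{n-1}\times\Delta^1$ and the suspension of $\Delta^{n-1}$. They disproved it on one 3-polytope with seven facets. They asked whether their argument extends to all products of simplices (§7). They also expected that $H^{\rm odd}(X;\mathbb F_p)=0$ forces face $p$-acyclicity (§5), as in the theorem of Masuda and Panov for manifolds [MP].
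* Bahri, Notbohm, Sarkar and Song [BNSS], improving [BSS], gave a sufficient condition in terms of retraction sequences. It is not necessary (Example 4.3).
* For toric varieties, Fischli [Fi] and Jordan [J] computed the groups in degrees near $0$ and $2n$. Weber [W] expressed the $p$-torsion through the Koszul homology of equivariant Chow groups when $p>\lceil (n+1)/2\rceil$. Franz [Fr] showed that $H^*(X;\mathbb Z)$ is torsion-free and even exactly when $H_T^*(X;\mathbb Z)$ is free over $H^*(BT;\mathbb Z)$.

### New results

Orient the faces, and let $[F:G]=\pm1$ be the incidence number of a facet $G$ of $F$. Put
$$C_{i,q}=\bigoplus_{\dim F=i}\textstyle\bigwedge^q(N/N_F).$$
Let $\partial:C_{i,q}\to C_{i-1,q}$ be given by the projections multiplied by the signs $[F:G]$. Define
$$A_q=\operatorname{coker}(\partial:C_{q+1,q}\to C_{q,q}),\qquad \mu_q=|\operatorname{Tors}A_q|.$$
Thus $\mu_q$ is the product of the nonzero elementary divisors of an explicit $f_q\times(q+1)f_{q+1}$ integer matrix, where $f_q$ is the number of $q$-faces.

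**Theorem A.** *For every $(Q,v)$ and every prime $p$, the following are equivalent.*

1. *$H^{\rm odd}(X;\mathbb F_p)=0$.*
2. *$Q$ is face $p$-acyclic and $H^*(X;\mathbb Z)$ has no $p$-torsion.*
3. *$Q$ is face $p$-acyclic and $p\nmid\mu_1\mu_2\cdots\mu_{n-1}$.*

Concretely, $A_q$ has one generator $[G]$ for each $q$-face. Its relations are $\sum_{G}\pm\langle u,n_{G,F}\rangle[G]=0$, where $\dim F=q+1$, $u\in M_F$, $G$ runs over the facets of $F$, and $n_{G,F}$ generates $N_G/N_F$. In particular $\mu_{n-1}=\mu(Q)$ when the latter is finite.

For a toric variety, orient the interior of $F$ by identifying it with $(N/N_F)\otimes\mathbb R$. The presentation then becomes that of the Chow group of $q$-cycles [FS]. So *a complete simplicial toric variety has $p$-torsion in cohomology if and only if it has $p$-torsion in its Chow groups.*

**Theorem B.** *Let $Q$ be a simple polytope of dimension $n\ge3$ with $m$ facets, combinatorially different from $\Delta^n$ and $\Delta^{n-1}\times\Delta^1$. For every prime $p>2^m$ there is a characteristic function $v$ such that $X(Q,v)$ is a projective toric variety, $p\nmid\mu(F)$ for every face $F$, and $H^*(X;\mathbb Z)$ has $p$-torsion.*

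*If $Q$ is a product of simplices, this holds for every prime $p$, with $\mu(F)=1$ for all $F$.*

Together with [KMZ], this classifies the simple polytopes on which their condition is sufficient for all $p$ and $v$.

For the last result, fix $p$ and let $\bar v_i$ be the image of $v_i$ in $V=N/pN$. A *relation* is a vector $r\in\mathbb F_p^m$ with $\sum r_i\bar v_i=0$. A face $F$ is *$p$-regular* if no nonzero relation is supported on $I(F)$, and *$p$-singular* otherwise. If all edges are $p$-regular, each $p$-singular vertex $x$ supports a nonzero relation $r_x$, unique up to a scalar.

**Theorem C.** *Let $Q$ be a simple polytope of dimension $n\ge 2$ all of whose edges are $p$-regular. Let $\Sigma$ be the set of $p$-singular vertices, $k=\mathbb Z_{(p)}$, and $\Gamma_x=\operatorname{coker}(M\otimes k\to k^{I(x)})$, where the map is evaluation on the $v_i$. Then $H^{\rm even}(X;k)$ is torsion-free, $H^1(X;k)=0$, and*
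$$H^{2q+1}(X;k)\cong\operatorname{coker}\Big(\operatorname{Sym}^q(k^m)\to\bigoplus_{x\in\Sigma}\operatorname{Sym}^q\Gamma_x\Big)\qquad(q\ge1).$$
*This finite group has $|\Sigma|-h(q)$ cyclic summands, where $h$ is the Hilbert function of the points $[r_x]\in\mathbb P^{m-1}(\mathbb F_p)$. In particular, $H^*(X;\mathbb Z)$ has no $p$-torsion if and only if the $r_x$ are linearly independent.*

## 2. Proof of Theorem A

Let $k$ be $\mathbb F_p$, $\mathbb Q$ or $\mathbb Z_{(p)}$. Cohomology has coefficients in $k$ unless indicated otherwise.

### 2.1. Three complexes

Put $S=\operatorname{Sym}(M\otimes k)=H^*(BT)$ and $S_F=S/M_FS=H^*(BT_F)$. For $0\le j\le n$ define
$$B^j=\bigoplus_{\dim F=j}S_F,\qquad C^j=\bigoplus_F k\otimes{\textstyle\bigwedge^{\dim F-j}}M_F,\qquad P^j=\bigoplus_F S\otimes{\textstyle\bigwedge^{\dim F-j}}M_F .$$
If $G$ is a facet of $F$, then $M_G\subset M_F$. The induced maps, multiplied by $[F:G]$, define a differential $\delta$ on each of these. We equip $B$ and $C$ with $\delta$. We equip $P$ with $\delta+(-1)^{\dim F}\kappa$, where $\kappa$ is the Koszul differential of $S\otimes\bigwedge M_F$.

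All differentials preserve the *weight*, defined as polynomial degree plus exterior degree. We have $P\otimes_Sk=C$, and the weight $q$ part of $C^j$ is $\operatorname{Hom}(C_{q+j,q},k)$.

**Lemma 2.1.** *The augmentation $P\to B$ is a quasi-isomorphism. The dual complex $\operatorname{Hom}_S(P,S)$ is a free resolution of a graded $S$-module $\mathcal A$ of rank $f_0$.*

*Proof.* Filter by the dimension of the faces. A face $F$ of dimension $i$ contributes the Koszul complex of a regular sequence of length $i$, placed in degrees $0,\dots,i$. Its only cohomology is $S_F$, in degree $i$. This proves the first claim.

The dual Koszul complex has homology only in degree $0$, and this is $S_F$ up to a shift of weight. So $\operatorname{Hom}_S(P,S)$ has homology only in degree $0$, and that homology is filtered with one quotient $S_F$ for each face. Finally, $S_F$ has rank one if $F$ is a vertex, and rank zero otherwise. ∎

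The module $\mathcal A$ is modelled on the equivariant Chow group used in [W].

Let $Q^{(i)}$ be the union of the faces of dimension at most $i$, and $X^{(i)}=\pi^{-1}(Q^{(i)})$. The map $F\times T/T_F\to X_F$ is a homeomorphism over the interior of $F$. Hence
$$\begin{aligned}
H^*(X^{(i)},X^{(i-1)})&=\bigoplus_{\dim F=i}H^*(F,\partial F)\otimes{\textstyle\bigwedge} M_F,\\
H_T^*(X^{(i)},X^{(i-1)})&=\bigoplus_{\dim F=i}H^*(F,\partial F)\otimes_k S_F .
\end{aligned}\tag{1}$$

Suppose all faces are $k$-acyclic. By Lefschetz duality, $H^*(F,\partial F)$ is then $k$, in degree $\dim F$. So the filtration gives the spectral sequence used in [Fi, J]:
$$E_1^{i,q}=\operatorname{Hom}(C_{i,q},k)\ \Longrightarrow\ H^{i+q}(X).\tag{2}$$
Its first differential is $\delta$, because the filtered map $Q\times T\to X$ is injective on $E_1$. Thus $E_2^{q+j,q}$ is the weight $q$ part of $H^j(C)$. The differential $d_r$ raises $j$ by $2r-1$.

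Under the same hypothesis, the complex $\big(H_T^{*+i}(X^{(i)},X^{(i-1)})\big)_i$ is $B$. Indeed, its differential is $S$-linear, and its terms are generated over $S$ by pullbacks from $H^i(Q^{(i)},Q^{(i-1)})$.

### 2.2. Acyclicity of the faces

We use the Atiyah–Bredon sequence [A, B, FP], and recall the standard proof of its exactness in our setting.

**Lemma 2.2.** *If $k$ is a field and $H^{\rm odd}(X;k)=0$, then*
$$0\to H_T^*(X)\to H_T^*(X^{(0)})\to H_T^{*+1}(X^{(1)},X^{(0)})\to\cdots\to H_T^{*+n}(X^{(n)},X^{(n-1)})\to0$$
*is exact.*

*Proof.* By (1), $H_T^*(X^{(i)},X^{(i-1)})$ is zero or Cohen–Macaulay of Krull dimension $n-i$. Hence $L_i=H_T^*(X,X^{(i-1)})$ has dimension at most $n-i$. We show inductively that $\operatorname{depth}L_i\ge n-i$. The module $L_0$ is free, since the Serre spectral sequence of the Borel fibration degenerates.

If $\operatorname{depth}L_i\ge n-i$, every nonzero submodule of $L_i$ has dimension at least $n-i$. So $L_{i+1}\to L_i$ is zero, and up to a degree shift we have an exact sequence
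$$0\to L_i\to H_T^*(X^{(i)},X^{(i-1)})\to L_{i+1}\to0 .$$
It gives $\operatorname{depth}L_{i+1}\ge n-i-1$. Splicing these sequences proves the lemma. ∎

The next argument follows one used for manifolds by Ayzenberg and Masuda [AM].

**Lemma 2.3.** *If $H^{\rm odd}(X;\mathbb F_p)=0$, then $Q$ is face $p$-acyclic.*

*Proof.* We induct on $n$, the case $n=0$ being trivial. For a proper face $F$, the space $X_F$ arises from the same construction over $F$, with torus $T/T_F$. Smith theory gives $H^{\rm odd}(X_F;\mathbb F_p)=0$; see [KMZ, proof of Proposition 5.2]. So all proper faces are $\mathbb F_p$-acyclic.

By (1), $H_T^{d}(X^{(n-1)},X^{(n-2)};\mathbb F_p)=0$ for $d<n-1$. The last map in Lemma 2.2 is surjective, so $H^d(Q,\partial Q;\mathbb F_p)=0$ for $d<n$. By Lefschetz duality, $Q$ is $\mathbb F_p$-acyclic. ∎

### 2.3. The numerical criterion

**Proposition 2.4.** *Let $k$ be a field and let all faces be $k$-acyclic. The following are equivalent:*

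* *(a) $H^{\rm odd}(X;k)=0$;*
* *(b) $H^j(B)=0$ for $j>0$;*
* *(c) $H^j(C)=0$ for $j>0$;*
* *(d) $\sum_{q=0}^n\dim_k A_q\otimes k=f_0$.*

*Proof.* Lemma 2.2 gives (a)⇒(b).

If (b) holds, $P^0\to\dots\to P^n\to0$ is a complex of free modules that is exact in positive degrees. It splits, starting from the right, and so remains exact in positive degrees after applying $\otimes_Sk$. This gives (c).

If (c) holds, the page $E_2$ of (2) lies in even total degrees, which gives (a).

By Lemma 2.1, $\operatorname{Tor}^S_j(\mathcal A,k)$ is dual to $H^j(C)$. So (c) says that $\mathcal A$ is free. Moreover $\mathcal A\otimes_Sk=\bigoplus_qA_q\otimes k$. By the graded Nakayama lemma, (d) says that the minimal number of generators of $\mathcal A$ equals its rank. This too is equivalent to freeness. ∎

Put $\widetilde S_F=k[z_i:i\in I(F)]$ and $\widetilde B^j=\bigoplus_{\dim F=j}\widetilde S_F$. For a facet $G$ of $F$, the differential $\widetilde S_G\to\widetilde S_F$ sets the extra variable to zero and multiplies by $[F:G]$. The substitutions $u\mapsto\sum_{i\in I(F)}\langle u,v_i\rangle z_i$, for $u\in M$, define a chain map $B\to\widetilde B$. It is an isomorphism on the summand of $F$ whenever $(v_i)_{i\in I(F)}$ is a basis of $N_F\otimes k$.

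**Lemma 2.5.** *If all faces are $k$-acyclic, then $H^j(\widetilde B)=0$ for $j>0$. If $Q$ is a polytope, $H^0(\widetilde B)$ is the image of $k[z_1,\dots,z_m]$.*

*Proof.* Decompose $\widetilde B$ by monomials. A monomial with support $I$ occurs in $\widetilde S_F$ exactly when $F\subset Q_I$. As in cellular cohomology, its summand computes $H^*(Q_I;k)$. Every component of $Q_I$ is a face, hence acyclic. For a polytope, $Q_I$ is connected or empty. ∎

*Proof of Theorem A.* Each of the three conditions implies face $p$-acyclicity, the first by Lemma 2.3. So assume it. All faces are then also $\mathbb Q$-acyclic. Over $\mathbb Q$ we have $B\cong\widetilde B$, so Lemma 2.5 and Proposition 2.4 give
$$H^{\rm odd}(X;\mathbb Q)=0,\qquad\sum_q\operatorname{rank}A_q=f_0 .$$
The first equality and the universal coefficient theorem show that conditions 1 and 2 are equivalent.

By the second equality, (d) holds over $\mathbb F_p$ exactly when no $A_q$ has $p$-torsion. The groups $A_0$ and $A_n=\mathbb Z$ are free, the former being $H_0$ of a graph. So Proposition 2.4 shows that conditions 1 and 3 are equivalent. ∎

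## 3. Proof of Theorem C

Take $k=\mathbb Z_{(p)}$. Every face of positive dimension contains an edge and is therefore $p$-regular. So $B\to\widetilde B$ is an isomorphism in positive degrees. By Lemma 2.5, $H^j(B)=0$ for $j\ge2$ and
$$H^1(B)=\widetilde B^0\big/\big(\operatorname{im}B^0+\operatorname{im}k[z_1,\dots,z_m]\big).\tag{3}$$

By Lemma 2.1, $P$ is exact in degrees at least $2$. Hence it is the direct sum of a contractible complex and the two-term complex $P^0\to\ker(P^1\to P^2)$. Applying $\otimes_Sk$ gives
$$H^j(C)=0\quad(j\ge2),\qquad H^1(C)=H^1(B)\otimes_Sk .$$
Since $d_r$ raises $j$ by at least $3$ for $r\ge2$, the spectral sequence (2) degenerates at $E_2$. Thus $H^{2q}(X)$ and $H^{2q+1}(X)$ are the weight $q$ parts of $H^0(C)$ and $H^1(C)$. The module $H^0(C)\subset C^0$ is torsion-free.

For a vertex $x$ we have $\widetilde S_x\otimes_Sk=\operatorname{Sym}\Gamma_x$, and $\Gamma_x=0$ if $x$ is $p$-regular. The image of $B^0$ in $\bigoplus_x\operatorname{Sym}\Gamma_x$ is the weight zero part. So (3) gives the stated groups.

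For $x\in\Sigma$, the space $\Gamma_x/p\Gamma_x$ is dual to the line $\mathbb F_pr_x$. Modulo $p$, the map in the theorem is therefore evaluation of forms of degree $q$ at the vectors $r_x$, whose rank is $h(q)$.

If the $r_x$ are dependent, then $h(1)<|\Sigma|$. If they are independent, choose linear forms dual to them. Their $q$-th powers show that $h(q)=|\Sigma|$ for all $q\ge1$. ∎

## 4. Products of simplices

From now on $Q$ is a simple polytope. Let $K=\{J\subset[m]:Q_J\ne\emptyset\}$ be its dual simplicial sphere. We write $J\cup i$ for $J\cup\{i\}$, and similarly for deletion. For $J\in K$ put
$$Z_J=\{i\in[m]:J\cup i\in K\}\supset J.$$
If $F=Q_J$ has positive dimension, the lattice $\sum_GN_G$ defining $\mu(F)$ contains $v_i$ for every $i\in Z_J$.

### 4.1. Two lemmas

**Lemma 4.1.** *Let $x$ be a vertex all of whose edges are $p$-regular, and let $r\neq0$ be a relation supported on $I(x)$. Suppose $r$ is a sum of relations, each supported on $I(y)$ for some vertex $y\ne x$. Then $H^*(X;\mathbb Z)$ has $p$-torsion.*

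*Proof.* Let $D_j=\bigoplus_{\dim F=j}N_F$, with the signed inclusions as boundary maps. Over $\mathbb F_p$, the weight one part of $B$ is $\operatorname{Hom}(D,\mathbb F_p)$. It suffices to find an element of order $p$ in $H_0(D)$. Then $H^1(B)\neq0$ by universal coefficients, and Proposition 2.4 and Theorem A apply.

By hypothesis there are relations $r^y$ supported on $I(y)$, one for each vertex $y$, with $r^x=r$ and $\sum_y r^y=0$. Lift them, coordinate by coordinate, to vectors $\tilde r^y\in\mathbb Z^{I(y)}$ with sum zero. Define $\xi\in D_0$ by
$$\xi_y=\frac1p\sum_i\tilde r^y_iv_i\in N .$$

For each $i$, the integers $\tilde r^y_i$ form a $0$-chain of sum zero on the connected graph of $Q_i$. This chain is a boundary there, and $v_i\in N_e$ for each edge $e$ of $Q_i$. Hence $p\xi$ is a boundary in $D$.

The $x$-component of any boundary lies in $\sum_{e\ni x}N_e$. As these edges are $p$-regular, that sum lies in $\bigoplus_{i\in I(x)}\mathbb Z_{(p)}v_i$. The vector $\xi_x$ does not lie there, since $r\ne0$. So $\xi$ is not a boundary. ∎

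**Lemma 4.2.** *Given $v_1^0,\dots,v_m^0\in N\setminus pN$, there are vectors $v_i\equiv v_i^0 \pmod{p^2N}$ that are inward facet normals of a polytope combinatorially equivalent to $Q$.*

*Proof.* Write $Q=\{u:\langle u,\nu_i\rangle\ge -b_i\}\subset M\otimes\mathbb R$. Choose $v_i$ in the given class within bounded distance of $t\nu_i$. As $t\to\infty$, we have $v_i/t\to\nu_i$. A small perturbation of the facet inequalities of a simple polytope preserves its combinatorial type. ∎

Making these $v_i$ primitive divides them by integers prime to $p$. This changes no $N_F$, and only rescales the coordinates of relations by units. We do it tacitly. The resulting $X$ is the projective toric variety of the normal fan [Fr].

### 4.2. Theorem B for products of simplices

Let $Q=\Delta^{n_1}\times\dots\times\Delta^{n_\rho}$. Then $[m]=\Omega_1\sqcup\dots\sqcup\Omega_\rho$ with $|\Omega_l|=n_l+1$. The sets $I(x)$, for $x$ a vertex, are the complements of the *transversals*, the sets with exactly one element in each $\Omega_l$.

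We use Gale duality. Suppose vectors $w_1,\dots,w_m\in\mathbb Z^\rho$ satisfy:

* **(G1)** They generate $\mathbb Z^\rho$, even after any one is deleted.
* **(G2)** The vectors of each transversal form a basis of $\mathbb Q^\rho$, and a single vector $\theta$ has positive coordinates in all these bases.
* **(G3)** The vectors of any proper subset of a transversal extend to a basis of $\mathbb Z^\rho$.

Let $M=\ker(w:\mathbb Z^m\to\mathbb Z^\rho)$, and let $v_i\in N$ be the $i$-th coordinate function. For $J\subset[m]$,
$$\operatorname{coker}(M\to\mathbb Z^J)\cong\mathbb Z^\rho/\langle w_i:i\notin J\rangle.\tag{4}$$
By (G1) and (4), each $v_i$ is primitive.

By (G2), each transversal is the support of a simple vertex of $\{z\in\mathbb R_{\ge0}^m:\sum z_iw_i=\theta\}$. The $n$ edges at this vertex lead to the $n$ neighbouring transversals. The graph of a polyhedron is connected, so there are no other vertices or edges. This polyhedron is therefore a polytope equivalent to $Q$ with inward normals $v_i$, and $X$ is projective.

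If $\dim Q_J>0$, then $[m]\setminus Z_J$ is a proper subset of a transversal. By (G3) and (4), $M\to\mathbb Z^{Z_J}$ is a split injection. So the $v_i$ with $i\in Z_J$ generate $N$. Hence **$\mu(F)=1$ for all faces $F$.**

The relations are the vectors $(\lambda(w_i))_i$ with $\lambda\in\operatorname{Hom}(\mathbb Z^\rho,\mathbb F_p)$. Such a relation is supported on $J$ exactly when $\lambda(w_i)=0$ for all $i\notin J$. Let $\lambda_1,\dots,\lambda_\rho$ be the coordinate functions modulo $p$.

**Two factors, with $n_1,n_2\ge2$.** Take
$$\Omega_1:\ (1,0),\ (p+1,1),\ (p,1),\dots,(p,1);\qquad \Omega_2:\ (1,p),\ (1,1),\ (0,1),\dots,(0,1).$$
Conditions (G1) and (G3) are clear. The slopes are at most $1/2$ in $\Omega_1$ and at least $1$ in $\Omega_2$, so (G2) holds with $\theta=(3,2)$.

The function $\lambda_2$ vanishes on the transversal $\{(1,0),(1,p)\}$ and on no other $w_i$. So this transversal and any further $w_i$ span $\mathbb F_p^2$, and the edges at its vertex are $p$-regular. The functions $\lambda_1$ and $\lambda_2-\lambda_1$ vanish on the transversals $\{(p,1),(0,1)\}$ and $\{(p+1,1),(1,1)\}$. Their sum is $\lambda_2$, so Lemma 4.1 gives $p$-torsion.

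**Three factors.** Put $d=2p$ and
$$a_1=(d,1,-1),\qquad a_2=(-1,d,1),\qquad a_3=(1,-1,d).$$
Let $\Omega_l$ carry $a_l$ and $n_l$ copies of the basis vector $e_l$. Condition (G1) is clear. For (G3), the only case that is not immediate is, up to cyclic symmetry, the pair $a_1,a_2$. Its cross product $(1+d,\,1-d,\,d^2+1)$ is primitive because $d$ is even.

The determinants of the transversals are $1$, $d$, $d^2+1$ and $d(d^2+3)$. For $\theta=(1,1,1)$,
$$\begin{aligned}
\theta&=e_1+e_2+e_3=\frac{a_1+(d-1)e_2+(d+1)e_3}{d}\\
&=\frac{(d+1)a_1+(d-1)a_2+(d^2+3)e_3}{d^2+1}=\frac{a_1+a_2+a_3}{d}.
\end{aligned}$$
By cyclic symmetry this proves (G2).

Modulo $p$, the transversal $\{a_1,a_2,a_3\}$ spans the kernel of $\lambda_1+\lambda_2+\lambda_3$, which contains no $e_l$. So the edges at its vertex are $p$-regular. The function $\lambda_1$ vanishes on the transversal $\{a_1,e_2,e_3\}$, and similarly for $\lambda_2$ and $\lambda_3$. Lemma 4.1 gives $p$-torsion.

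**More factors.** Multiply a three-factor example by complex projective spaces. The torsion persists, and $\mu(F\times F')=\mu(F)\mu(F')=1$.

These cases cover all products of simplices except simplices and prisms, so Theorem B is proved for products. ∎

### 4.3. The retraction condition is not necessary

A *retraction sequence* [BNSS] is an ordering $b_1,b_2,\dots$ of the vertices such that, among the faces avoiding $b_1,\dots,b_{j-1}$, there is a unique maximal one $E_j$ containing $b_j$. The sufficient condition of [BNSS] at $p$ asks for such a sequence in which every $b_j$ is a $p$-regular vertex for the induced characteristic function on $E_j$.

**Example 4.3.** Let $Q=\Delta^2\times\Delta^2\times\Delta^2$ and $p=5$. For $l=1,2,3$, let $\Omega_l$ carry the vectors $(0,1,l)$, $(l,0,1)$, $(1,l,0)$ in $\mathbb F_5^3$. Take $\bar v$ Gale dual to these over $\mathbb F_5$, and lift it by Lemma 4.2.

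Each of the nine vectors lies in exactly one coordinate plane, and any two in the same plane span it. A transversal with one vector in each plane has determinant $\pm7\neq0$. So exactly three vertices are $5$-singular. They are pairwise nonadjacent, so all edges are $5$-regular. Their relations come from $\lambda_1,\lambda_2,\lambda_3$ and are independent. By Theorem C there is no $5$-torsion.

Now take any retraction sequence. In each facet $Q_i$, the graph on the remaining vertices stays connected or empty. Indeed, its edges at $b_j$ lie in the polytope $E_j\cap Q_i$, whose graph has no cut vertex.

Let $b_j$ be the first singular vertex. If $\dim E_j\le1$, some facet meets $E_j$ only in $b_j$. Then $b_j$ is the last remaining vertex of that facet, which is impossible because every facet contains two singular vertices. So $\dim E_j\ge2$.

The facets $G$ of $E_j$ through $b_j$ are then $5$-regular. Modulo $5$, their lattices $N_G$ all lie in the hyperplane spanned by $(\bar v_i)_{i\in I(b_j)}$. Hence $b_j$ is $5$-singular in $E_j$, and no retraction sequence satisfies the condition.

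## 5. Theorem B for all other polytopes

Let $\sigma$ be a maximal simplex of $K$. For $s\in\sigma$, let $y(s)=y_\sigma(s)$ be the unique vertex outside $\sigma$ with $(\sigma\setminus s)\cup y(s)\in K$.

For distinct $s,t\in\sigma$, the link of $\sigma\setminus\{s,t\}$ is a cycle $s,t,y(s),\dots,y(t)$, dual to a 2-face of $Q$. Let $\Pi(s,t)$ be its vertex set with $s$ and $t$ removed. This set contains $y(s)$ and $y(t)$, and it is a singleton exactly when $y(s)=y(t)$.

Let $\sigma=\tau\sqcup\tau'$ with both parts nonempty. A *bridge* for $(\tau,\tau')$ is a set $W\subset[m]\setminus\sigma$ that induces a connected subgraph of $K$ and contains vertices $a,a'$, possibly equal, with $\tau\cup a\in K$ and $\tau'\cup a'\in K$. Each $\Pi(s,t)$ with $s\in\tau$ and $t\in\tau'$ is a bridge. Call a bridge *exceptional* if it contains none of these.

We show that an exceptional bridge yields the required orbifold, and then that only products of simplices have no exceptional bridge.

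### 5.1. Prescribing the relations

For a subspace $\mathcal R\subset\mathbb F_p^m$ and $Z\subset[m]$, let $\mathcal R(Z)$ consist of the elements of $\mathcal R$ supported on $Z$. For $J\in K$ with $|J|\le n-2$, put
$$\mathcal R_J=\sum_{j\in Z_J\setminus J}\mathcal R(J\cup j)\ \subset\ \mathcal R(Z_J).$$

**Lemma 5.1.** *Let $p>2^m$. Suppose that $\mathcal R$ contains no coordinate vector and that*
$$\dim\mathcal R(Z_J)/\mathcal R_J\le|Z_J|-n\qquad\text{for all }J\in K,\ |J|\le n-2.\tag{5}$$
*Then there is a characteristic function with $X$ projective and $p\nmid\mu(F)$ for all $F$, such that all elements of $\mathcal R$ are relations and*
$$\dim\langle\bar v_i:i\in Z\rangle=\min\big(n,\,|Z|-\dim\mathcal R(Z)\big)\qquad\text{for all }Z\subset[m].\tag{6}$$

*Proof.* A uniformly random linear map between finite-dimensional $\mathbb F_p$-spaces fails to have maximal rank with probability less than $\sum_{j\ge1}p^{-j}\le2^{-m}$. So some linear map $\mathbb F_p^m/\mathcal R\to V$ has maximal rank on the image of $\mathbb F_p^Z$ for every $Z$. Let $\bar v_i$ be the images of the coordinate vectors. They are nonzero and satisfy (6).

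Fix lifts $v_i^0\in N$ and put $v_i=v_i^0+pu_i$, with the $\bar u_i\in V$ independent and uniformly random. Fix $J$ as in (5), and let $c$ be the codimension of $V_J=\langle\bar v_i:i\in Z_J\rangle$. By (5) and (6), $c\le\dim\mathcal R_J$. So we can choose linearly independent $r^1,\dots,r^c$ with $r^l\in\mathcal R(J\cup j_l)$ for some $j_l\in Z_J\setminus J$.

Lift $r^l$ to an integer vector $\tilde r^l$ with the same support. Then
$$\eta_l=\frac1p\sum_i\tilde r_i^lv_i$$
lies in $N_G$ for the facet $G=Q_{J\cup j_l}$ of $Q_J$. Modulo $p$, it equals a constant plus $\sum_ir_i^l\bar u_i$. Since the $r^l$ are independent, $\bar\eta_1,\dots,\bar\eta_c$ are independent uniformly random elements of $V$.

With probability greater than $1-2^{-m}$ they span $V/V_J$, and then $p\nmid\mu(Q_J)$. Hence one choice of the $u_i$ works for all $J$. The spanning conditions depend only on the $v_i$ modulo $p^2$, so Lemma 4.2 completes the proof. ∎

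**Proposition 5.2.** *If $K$ has an exceptional bridge, the conclusion of Theorem B holds for every prime $p>2^m$.*

*Proof.* Inside the bridge, take a shortest path $a_0,\dots,a_\ell$ with $\tau\cup a_0\in K$ and $\tau'\cup a_\ell\in K$. Its vertex set $W$ is again an exceptional bridge. By minimality:

(†) $W$ induces a path in $K$. Its only vertex spanning a simplex with $\tau$ is $a_0$, and its only vertex spanning a simplex with $\tau'$ is $a_\ell$.

Consider the family of disjoint sets $\mathcal U=\{\tau,\tau',\{a_0\},\dots,\{a_\ell\}\}$. With $\mathbf 1_U$ denoting indicator vectors, put
$$\mathcal R=\Big\{\sum_{U\in\mathcal U}c_U\mathbf 1_U:\ \sum c_U=0\Big\}.$$
This contains no coordinate vector. If $Z$ contains exactly $\nu$ members of $\mathcal U$, then $\dim\mathcal R(Z)=\max(0,\nu-1)$.

We verify (5). Write $Z=Z_J$. The face $Q_J$ has dimension $n-|J|$ and $|Z|-|J|$ facets. So $|Z|\ge n+1$, with equality only if $Q_J$ is a simplex.

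*Case 1: $J$ contains some $U_0\in\mathcal U$.* The vectors $\mathbf 1_U-\mathbf 1_{U_0}$ with $U\subset Z$ span $\mathcal R(Z)$, and those with $|U\setminus J|\le1$ lie in $\mathcal R_J$. Only $U=\tau$ and $U=\tau'$ can therefore contribute to the left side of (5).

If (5) fails, both contribute and $|Z|=n+1$. Then $U_0=\{a\}$ for some $a\in W$, $Z=\sigma\cup a$, and there exist $s\in\tau\setminus J$ and $t\in\tau'\setminus J$. As $Q_J$ is a simplex, $Z\setminus s$ and $Z\setminus t$ belong to $K$. Thus $\Pi(s,t)=\{a\}\subset W$, a contradiction.

*Case 2: $J$ contains no member of $\mathcal U$.* In particular $J\cap W=\emptyset$. Let $\epsilon\in\{0,1,2\}$ count how many of $\tau,\tau'$ lie in $Z$. Since $\nu=|Z\cap W|+\epsilon$, it suffices to show
$$|Z\setminus W|\ge n-1+\epsilon .$$

Let $J'$ be maximal among the simplices containing $J$ and disjoint from $W$. Then $J'\subset Z\setminus W$, and all vertices of the link of $J'$ lie in $W$. By (†) this link contains no cycle, so $|J'|\ge n-1$. This settles $\epsilon=0$.

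Suppose $\epsilon\ge1$ and $|Z\setminus W|=n-1$. Then $J'=Z\setminus W$ contains $\tau$ or $\tau'$. Both vertices of its link lie in $W$, contradicting (†).

Suppose finally that $\epsilon=2$ and $|Z\setminus W|=n$. Then $Z\setminus W=\sigma$, so $J\subset\sigma\setminus\{s,t\}$ for some $s\in\tau$ and $t\in\tau'$. Hence $\Pi(s,t)\subset Z\setminus\sigma\subset W$, a contradiction.

So (5) holds and Lemma 5.1 applies. For $s\in\sigma$ we have $\mathcal R(\sigma\setminus s)=0$. By (6), all edges at the vertex $Q_\sigma$ are $p$-regular. Moreover,
$$\mathbf 1_\tau-\mathbf 1_{\tau'}=(\mathbf 1_\tau-\mathbf 1_{a_0})+\sum_{i=1}^{\ell}(\mathbf 1_{a_{i-1}}-\mathbf 1_{a_i})+(\mathbf 1_{a_\ell}-\mathbf 1_{\tau'}).$$
Each term on the right is a relation supported on a simplex of $K$ not contained in $\sigma$. Lemma 4.1 gives $p$-torsion. ∎

### 5.2. Existence of exceptional bridges

**Proposition 5.3.** *If $n\ge3$ and $K$ has no exceptional bridge, then $Q$ is combinatorially a product of simplices.*

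*Proof.* Call the fibres of $y_\sigma$ the *blocks* of $\sigma$. For a block $\beta$, let $y(\beta)$ be the common value and put $\hat\beta=\beta\cup y(\beta)$. Every proper subset of $\hat\beta$ is in $K$.

**Step 1: $\hat\beta\notin K$.** This is clear if $\beta=\sigma$. Otherwise, $\hat\beta\in K$ would make $\{y(\beta)\}$ a bridge for $(\sigma\setminus\beta,\beta)$. It would be exceptional, since it contains no $y(s)$ with $s\notin\beta$.

**Step 2: if $\beta\ne\beta'$ are blocks and $|\Pi(s,t)|=2$ for one pair $(s,t)\in\beta\times\beta'$, then the same holds for all such pairs.**

Put $\sigma'=(\sigma\setminus t)\cup y(t)$. For $u\in\beta$, the condition $|\Pi(u,t)|=2$ is equivalent to $y_{\sigma'}(u)=y(\beta)$.

Let $\gamma$ be the block of $\sigma'$ containing $s$. The set $\sigma'\cup y(\beta)$ contains the nonface $\hat\beta$, and deleting any element of $\gamma$ from this set gives a simplex. Hence $\gamma\subset\beta$. By Step 1, $\hat\gamma=\gamma\cup y(\beta)$ is a nonface. Since $\hat\beta$ is a minimal nonface, $\gamma=\beta$. So $s$ may be replaced by any element of $\beta$. By symmetry, $t$ may then be replaced by any element of $\beta'$.

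Now suppose that $Q$ has a 2-face with at least five edges. Among these choose $Q_I$ with the fewest edges, and let $c_1,\dots,c_\ell$ be the cycle $\operatorname{lk}I$, so that $\ell\ge5$. For $\sigma=I\cup\{c_1,c_2\}$ we have
$$y(c_1)=c_3,\qquad y(c_2)=c_\ell,\qquad\Pi(c_1,c_2)=\{c_3,\dots,c_\ell\}.$$

**Step 3: this cycle has no chord in $K$.** Suppose it has one. Since $\ell\ge5$, we may number the cycle so that the chord avoids $c_1$ and $c_2$. Let $\beta\ne\beta'$ be the blocks of $c_1$ and $c_2$.

The chord gives a connected proper subset $W\subset\{c_3,\dots,c_\ell\}$ containing $c_3$ and $c_\ell$. This is a bridge for $(\beta,\sigma\setminus\beta)$. So $W\supset\Pi(s,t)$ for some $s\in\beta$ and $t\in\sigma\setminus\beta$.

Let $\gamma$ be the block of $t$. If $\gamma\ne\beta'$, then $\gamma\subset I$. Since $y(t)\in W$ is a vertex of $\operatorname{lk}I$, we would get $\hat\gamma\in K$, contradicting Step 1. So $t\in\beta'$.

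Now $2\le|\Pi(s,t)|<\ell-2$, and minimality of $\ell$ forces $|\Pi(s,t)|=2$. Step 2 gives $|\Pi(c_1,c_2)|=2$, contradicting $\ell\ge5$.

**Step 4: a chordless cycle is also impossible.** If some $a\in I$ had $y(a)=c_3$ or $y(a)=c_\ell$, then $c_1c_3$ or $c_2c_\ell$ would be a chord. So $\{c_1\}$ and $\{c_2\}$ are blocks. Since $n\ge3$, we can choose $a\in I$. Its block $\beta$ lies in $I$.

The complex $L=\operatorname{lk}(I\setminus a)$ is a 2-sphere. By Step 3, its full subcomplex on $\{c_\ell,c_1,c_2,c_3\}$ is an arc. The complement of this arc is connected and deformation retracts onto the full subcomplex on the remaining vertices. These include $a$ and $y(a)$. So $L$ contains a simple path from $y(a)$ to $a$ avoiding $c_\ell,c_1,c_2,c_3$.

Let $W$ be the vertex set of this path with $a$ removed. It is connected and disjoint from $\sigma$. It contains $y(a)$ and a neighbour $z$ of $a$ in $L$, for which $I\cup z\in K$. Hence $W$ is a bridge for $(\sigma\setminus\beta,\beta)$.

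As $W$ is not exceptional, it contains $y(s)$ for some $s\in\sigma\setminus\beta$. Since $c_3,c_\ell\notin W$, we have $s\ne c_1,c_2$. The block $\gamma$ of $s$ therefore lies in $I\setminus a$. But $y(s)$ is a vertex of $L$, so $\hat\gamma\in K$. This contradicts Step 1.

**Step 5.** All 2-faces of $Q$ are therefore triangles or quadrilaterals. It is known that a simple polytope with this property is a product of simplices (see [YM]). Here is a short proof in our notation.

The sets $\hat\beta$ are disjoint, and $\sigma$ is their union minus a transversal. Pass to a neighbour $\sigma'=(\sigma\setminus t)\cup y(t)$, with $t$ in the block $\beta'$. For $s\in\sigma\setminus\beta'$ we have $|\Pi(s,t)|=2$, so $y_{\sigma'}(s)=y_\sigma(s)$. For $u\in\hat\beta'\setminus t$ we have $y_{\sigma'}(u)=t$. Thus $\sigma'$ determines the same family $\{\hat\beta\}$ as $\sigma$.

Since the graph of $Q$ is connected, the maximal simplices of $K$ are exactly the complements of the transversals of this family. So $Q$ is a product of simplices. ∎

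Propositions 5.2 and 5.3 prove Theorem B for every polytope that is not a product of simplices, and §4.2 proves it for products. This completes the proof of Theorem B. ∎

## References

[A] M. F. Atiyah, *Elliptic Operators and Compact Groups*, Lecture Notes in Math. 401, Springer, 1974.

[AM] A. Ayzenberg, M. Masuda, *Orbit spaces of equivariantly formal torus actions of complexity one*, arXiv:1912.11696.

[B] G. E. Bredon, *The free part of a torus action and related numerical equalities*, Duke Math. J. 41 (1974).

[BNSS] A. Bahri, D. Notbohm, S. Sarkar, J. Song, *On integral cohomology of certain orbifolds*, Int. Math. Res. Not. (2021); arXiv:1711.01748.

[BSS] A. Bahri, S. Sarkar, J. Song, *On the integral cohomology ring of toric orbifolds and singular toric varieties*, Algebr. Geom. Topol. 17 (2017), 3779–3810.

[Fi] S. Fischli, *On toric varieties*, Ph.D. thesis, Universität Bern, 1992.

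[Fr] M. Franz, *Describing toric varieties and their equivariant cohomology*, Colloq. Math. 121 (2010); arXiv:0909.0057.

[FP] M. Franz, V. Puppe, *Exact cohomology sequences with integral coefficients for torus actions*, Transform. Groups 12 (2007).

[FS] W. Fulton, B. Sturmfels, *Intersection theory on toric varieties*, Topology 36 (1997).

[J] A. Jordan, *Homology and cohomology of toric varieties*, Ph.D. thesis, Universität Konstanz, 1998.

[KMZ] H. Kuwata, M. Masuda, H. Zeng, *Torsion in the cohomology of torus orbifolds*, arXiv:1604.03138.

[MP] M. Masuda, T. Panov, *On the cohomology of torus manifolds*, Osaka J. Math. 43 (2006); arXiv:math/0306100.

[W] A. Weber, *On torsion in homology of singular toric varieties*, arXiv:math/0509418.

[YM] L. Yu, M. Masuda, *On descriptions of products of simplices*, arXiv:1609.05761.
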